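\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\htop}{h_{\rm top}}

\title{{\bf A short proof of the periodicity of the indices of
$\R^3$-homeomorphisms at isolated invariant fixed points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a homeomorphism between open subsets of $\R^3$. Le Calvez, Ruiz del
Portal and Salazar proved that the indices $i(f^n,p)$ form a periodic sequence
whenever the fixed point $p$ is an isolated invariant set. We give a short proof
that needs neither isolating blocks, nor the theory of the Conley index, nor
topological entropy. All large iterates of $f$ act on one small round ball with a
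part of its boundary collapsed, and the only estimate required comes from the
intermediate value theorem. The same construction gives the extension of the
theorem to isolated invariant continua of zero entropy.
\end{abstract}

\medskip

\centerline{{\bf 1. Introduction.}}

\medskip

Let $f$ be a continuous map from an open subset of $\R^m$ to $\R^m$, and let $p$
be an isolated fixed point of each of its iterates. The indices $i(f^n,p)$ are
tied together by Dold's congruences \cite{Do2}. They are bounded if $f$ is $C^1$,
by a theorem of Shub and Sullivan \cite{SS}. For orientation preserving planar
homeomorphisms, Le Calvez and Yoccoz \cite{LY} computed them when $\{p\}$ is an
isolated invariant set. For homeomorphisms of $\R^3$ they can be unbounded
\cite{RS}, but Le Calvez, Ruiz del Portal and Salazar \cite{LRS} showed that
isolation rules this out.

\begin{Thm}[\cite{LRS}]
Suppose that $f:U\to f(U)$ is a homeomorphism between open subsets of $\R^3$,
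that $f(p)=p$, and that $\{p\}$ is an isolated invariant set. Then
$(i(f^n,p))_{n\geq1}$ is a periodic sequence.
\end{Thm}

The proof in \cite{LRS} starts from an isolating block and builds special
filtration pairs, treating attractors and repellers separately. It controls the
action on $H_1$ by Manning's entropy inequality \cite{M}, and the action on $H_2$
by comparing spectra for $f$ and $f^{-1}$. A second proof, due to
Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HLR}, combines
Szymczak's duality \cite{Sz} with a delicate combinatorial description of the
first homological Conley index. That description was later reproved and extended
in \cite{HRS}, using the \v Cech cohomology of the unstable set and power series
in cohomology. These two papers also contain finer information, which we do not
try to recover.

Our purpose is to give a simpler proof of Theorem 1. It rests on two observations.

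\begin{itemize}
\item[-] By Dold's congruences it is enough to bound $i(f^n,p)$ for \emph{large}
$n$, and for large $n$ no isolating block is needed. Any small round ball $B$
centered at $p$ will do: for a fixed surface $A\subset\partial B$, every large
iterate of $f$ induces a self-map of $B/A$.

\item[-] Since $B$ is a ball, the action of this map on $H^1(B,A)$ is recorded by
continuous functions $g_n:B\to\R$. We will see that they take their values in
$[-M,M]\cup\Z$, with $M$ independent of $n$. As $g_n(B)$ is an interval meeting
$[-M,M]$, they are bounded by $M$.
\end{itemize}

The first observation also yields the more general statement of \cite{LRS}, of
which we include a complete proof.

\begin{Thm}[\cite{LRS}]
Suppose that $f:U\to f(U)$ is a homeomorphism between open subsets of $\R^3$ and
that $S$ is a compact connected isolated invariant set on which $f$ has zero
topological entropy. Then $(i(f^n,S))_{n\geq1}$ is a periodic sequence.
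\end{Thm}

We keep the general plan of \cite{LRS} and \cite{HLR}: apply the Lefschetz formula
on a quotient space, then use $f^{-1}$ to reduce to degree one. Sending escaping
orbits to a base point is the basic device of Conley index theory, where maps
defined by long pieces of orbits serve to compare quotient spaces (see
\cite{RoS}, \cite{FR} and \cite{Mo}). Proposition 4 below is Szymczak's duality,
which in our setting is a change of variables. To our knowledge, the use of a
round ball for all large iterates and the argument of Proposition 5 are new.

We write ${\rm int}(Y)$, ${\rm cl}(Y)$ and $\partial Y$ for interior, closure and
boundary. Homology and cohomology are singular, with rational coefficients unless
otherwise indicated.

\bigskip

{\bf 1.1. Lefschetz index}

\medskip

We refer to \cite[Chapter VII]{Do1} for the fixed point index. It is local and
additive, and a fixed point near which the map is constant has index $1$. The
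proof of Theorem 1 uses three classical results.

\begin{itemize}
\item[(L)] \emph{Lefschetz--Hopf formula} \cite[VII.6]{Do1}. If $F$ is a
continuous self-map of a finite CW-complex $X$, the index of its fixed point set
is $\sum_k(-1)^k\,{\rm tr}\,(F^*|H^k(X))$.

\item[(P)] \emph{Poincar\'e--Lefschetz duality} \cite[Theorem 3.43]{H}. Let $B$ be
a compact oriented $3$-manifold and let $\partial B=A\cup A'$, where $A$ and $A'$
are compact surfaces, possibly empty, with $A\cap A'=\partial A=\partial A'$. Then
$\langle u,v\rangle=(u\smile v)[B,\partial B]$ is a nondegenerate pairing between
$H^k(B,A)$ and $H^{3-k}(B,A')$.

\item[(D)] \emph{Dold's congruences} \cite{Do2}. Let $g$ be a continuous map from
an open subset of $\R^m$ to $\R^m$. Suppose that each iterate $g^n$ has a compact
fixed point set, of index $I_n$. Then the numbers
$a_k=\frac1k\sum_{d|k}\mu(k/d)I_d$ are integers, $\mu$ being the M\"obius function.
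\end{itemize}

The next consequence of (D) is due to Babenko and Bogatyi \cite{BB}.

\begin{Prop}
In the situation of {\rm (D)}, if $(I_n)_{n\geq1}$ is bounded then it is periodic.
\end{Prop}

\begin{proof}
An integer $k$ has at most $2\sqrt k$ divisors, so $a_k\to0$. Hence only finitely
many of the integers $a_k$ are nonzero. By M\"obius inversion
$I_n=\sum_{k|n}ka_k$, which is periodic in $n$.
\end{proof}

\medskip

{\bf 1.2. Isolated invariant sets, segments}

\medskip

Let $f:U\to f(U)$ be a homeomorphism between open subsets of $\R^3$. (The openness
of $f(U)$ is automatic, by invariance of domain.) A compact set $S=f(S)$ is
\emph{isolated} if it has a compact neighborhood $N\subset U\cap f(U)$ such that
every full orbit contained in $N$ lies in $S$. Any smaller compact neighborhood
has the same property. The periodic points of $f|_{{\rm int}(N)}$ all lie in $S$,
so (D) applies to this restriction, with $I_n=i(f^n,S)$.

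In what follows $S$ is connected. We replace $U$ by its component containing $S$,
and set $\varepsilon=1$ if $f$ preserves the orientation and $\varepsilon=-1$ if
it reverses it. We then fix $N$ and consider the compact sets
\[
\Lambda^{\pm}=\{x\in N : f^{\pm k}(x)\in N\ \text{for all } k\geq0\},
\qquad\text{so that}\quad \Lambda^+\cap\Lambda^-=S.
\]
A \emph{segment of length $n$} is a sequence $x,f(x),\dots,f^n(x)$ of points
of $N$. Its \emph{ends} are its first and last points. If the lengths of a sequence
of segments tend to infinity, every limit of their first points is in $\Lambda^+$
and every limit of their last points is in $\Lambda^-$.

\medskip

Theorem 1 is proved in Section 2. Section 3, which is not needed for it, contains
the proof of Theorem 2 and an explicit bound for the indices.

\bigskip

\centerline{{\bf 2. Proof of the Main Theorem.}}

\bigskip

Subsections 2.1 and 2.2 apply to any compact connected isolated invariant set $S$.
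For Theorem 1 the reader may take $S=\{p\}$ throughout.

\bigskip

{\bf 2.1. The maps induced by large iterates}

\medskip

We begin with a standard consequence of isolation.

\begin{Prop}
For every neighborhood $V$ of $S$ there is a neighborhood $W$ of $S$ such that
every segment with both ends in $W$ lies in $V$.
\end{Prop}

\begin{proof}
Otherwise there are segments whose ends tend to $S$ and which contain points
$z_j\notin V$. We may assume that $z_j\to z$, and then $z\notin S$. Let $l_j$ be
the number of steps from $z_j$ to the last point of its segment. If $l_j=l$
infinitely often, then $f^l(z)\in S$ and so $z\in S$, which is false. Thus
$l_j\to\infty$ and $z\in\Lambda^+$. In the same way $z\in\Lambda^-$. Hence
$z\in S$, a contradiction.
\end{proof}

We can therefore choose, one after the other, compact neighborhoods
$C\supset V\supset B$ of $S$ in ${\rm int}(N)$ such that:

\begin{itemize}
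\item[(a)] every segment with both ends in $C$ lies in ${\rm int}(N)$;
\item[(b)] $f(V)\cup f^{-1}(V)\subset C$;
\item[(c)] every segment with both ends in $B$ lies in $V$.
\end{itemize}

We take $B$ to be a smooth $3$-manifold with boundary. \emph{If $S=\{p\}$, we take
$C$, $V$ and $B$ to be round balls centered at $p$.}

The compact sets $\Lambda^+\cap\partial B$ and $\Lambda^-\cap\partial B$ are
disjoint. Choose a smooth function $\varphi:\partial B\to\R$ equal to $0$ on the
first and to $1$ on the second, and a regular value $s\in(0,1)$. The surfaces
$A=\{\varphi\geq s\}$ and $A'=\{\varphi\leq s\}$ are as in (P). Since
$A\cap\Lambda^+=\emptyset$ and $A'\cap\Lambda^-=\emptyset$, there is by
compactness an integer $n_0\geq1$ such that:

\begin{itemize}
\item[(d)] no segment of length $\geq n_0$ has its first point in $A$ or its last
point in $A'$.
\end{itemize}

Let $X=B/A$, with base point $*=[A]$ and projection $\pi:B\to X$. As usual,
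$X=B\sqcup\{*\}$ if $A$ is empty. This is a finite CW-complex, and we identify
$X\setminus\{*\}$ with $B\setminus A$. For $n\geq n_0$, let $D_n$ be the compact
set of those $x\in C$ that start a segment of length $n$ with last point in $B$.
Define
\[
F_n:C\to X,\qquad
F_n(x)=\begin{cases}\pi(f^n(x))&\text{if } x\in D_n,\\
*&\text{if } x\notin D_n.\end{cases}
\]

\begin{Prop}
For $n\geq n_0$ the map $F_n$ is continuous, and its restriction to $B$ induces a
map $\bar F_n:(X,*)\to(X,*)$. If $t_k(n)$ denotes the trace of $\bar F_n^*$ on
$H^k(X,*)=H^k(B,A)$, then
\[
i(f^n,S)=t_0(n)-t_1(n)+t_2(n)-t_3(n).
\]
\end{Prop}

\begin{proof}
For continuity it suffices to check that $F_n(x)=*$ when
$x\in D_n\cap{\rm cl}(C\setminus D_n)$. By (a) the segment of $x$ lies in
${\rm int}(N)$, so all points near $x$ start segments of length $n$. For those in
$C\setminus D_n$, the last point is outside $B$. Hence $f^n(x)\in\partial B$, and
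(d) gives $f^n(x)\in A$, as required.

By (d) again, the compact set $D_n$ misses $A$. So $\bar F_n$ is well defined and
is constant near $*$, which has index $1$. Any other fixed point of $\bar F_n$ has
a periodic $f$-orbit contained in $N$, so it belongs to $S$. Near $S$ we have
$\bar F_n=f^n$. Thus (L) reads $1+i(f^n,S)=1+\sum_k(-1)^kt_k(n)$.
\end{proof}

\medskip

{\bf 2.2. Duality}

\medskip

Conditions (a)--(d) are preserved if we replace $f$ by $f^{-1}$ and exchange $A$
and $A'$. We obtain in this way $X'=B/A'$ and $\pi'$, $F'_n$, $\bar F'_n$,
$t'_k(n)$.

\begin{Prop}
For $n\geq n_0$ one has $t_k(n)=\varepsilon^n\,t'_{3-k}(n)$.
\end{Prop}

\begin{proof}
Adjoint endomorphisms have the same trace. So by (P) it suffices to show that, for
$u\in H^k(X,*)$ and $v\in H^{3-k}(X',*)$, the classes
\[
w=F_n^*u\smile(\pi')^*v\qquad\text{and}\qquad w'=\pi^*u\smile(F'_n)^*v
\]
of $H^3(B,\partial B)$ satisfy $w[B,\partial B]=\varepsilon^n\,w'[B,\partial B]$.
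Here $F_n$ and $F_n'$ are restricted to $B$.

The base points have contractible open neighborhoods. We may therefore regard $u$
and $v$ as classes of the pairs $(X,X\setminus K)$ and $(X',X'\setminus K')$, for
some compact sets $K\subset B\setminus A$ and $K'\subset B\setminus A'$. Then $w$
and $w'$ become classes of $(B,B\setminus L)$ and $(B,B\setminus f^n(L))$, where
\[
L=\{x\in D_n : x\in K',\ f^n(x)\in K\}.
\]
Let $O$ be the set of first points of the segments of length $n$ with both ends in
${\rm int}(B)$. It is open by (a). It contains the compact set $L$, because for
$x\in L$ neither $x$ nor $f^n(x)$ is in $A\cup A'$, by (d) and the choice of $K$
and $K'$.

By excision, our two numbers are the values of $w$ and $w'$ on the orientation
classes of $(O,O\setminus L)$ and of its image under $f^n$. On $O$ we have
$F_n=\pi\circ f^n$ and $\pi'=F'_n\circ f^n$, so that $w=(f^n)^*w'$ there. The
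homeomorphism $f^n:O\to f^n(O)$ multiplies the orientation by $\varepsilon^n$, and
the result follows.
\end{proof}

Propositions 3 and 4 give, for $n\geq n_0$,
\begin{equation}\label{index}
i(f^n,S)=t_0(n)-t_1(n)+\varepsilon^n\bigl(t'_1(n)-t'_0(n)\bigr).
\end{equation}
The number $t_0(n)$ counts the components of $X$ that miss $*$ and are mapped into
themselves by $\bar F_n$. So $0\leq t_0(n)\leq\dim H^0(B,A)$, and similarly for
$t'_0(n)$. Only degree one remains to be studied.

\bigskip

{\bf 2.3. Proof of Theorem 1}

\medskip

Now $S=\{p\}$, and $B\subset V\subset C$ are balls. Let $\theta:X\to\R/\Z$ be
continuous, with $\theta(*)=0$, and fix a real number $\tau$ representing
$\theta(p)$. For $n\geq n_0$ we have $F_n(p)=p$. Since $C$ is simply connected,
$\theta\circ F_n$ has a unique continuous lift $g_n:C\to\R$ with $g_n(p)=\tau$.

\begin{Prop}
Let $M=\max_C|g_{n_0}|$. Then $|g_n|\leq M$ on $B$, for every $n\geq n_0$.
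\end{Prop}

\begin{proof}
By (b), a point $x\in V$ belongs to $D_{n+1}$ if and only if $f(x)\in D_n$. Hence
$F_{n+1}=F_n\circ f$ on $V$. So $g_{n+1}$ and $g_n\circ f$ lift the same map on
the connected set $V$. They agree at $p$, and therefore
\[
g_{n+1}=g_n\circ f\quad\text{on } V.
\]
Let $x\in B$. If $x\in D_n$, its segment lies in $V$ by (c), so that
$g_n(x)=g_{n_0}(f^{n-n_0}(x))\in[-M,M]$. If $x\notin D_n$, then $F_n(x)=*$ and
$g_n(x)\in\Z$. Thus
\[
g_n(B)\subset[-M,M]\cup\Z .
\]
But $g_n(B)$ is an interval, and it contains $\tau\in[-M,M]$. So it is contained
in $[-M,M]$.
\end{proof}

Let us deduce that $t_1(n)$ is bounded. If $A$ is empty, then $H^1(B,A)=0$.
Otherwise let $A_0,\dots,A_r$ be the components of $A$. For $1\leq j\leq r$,
choose a path $\gamma_j:[0,1]\to B$ from $A_0$ to $A_j$. Choose also a continuous
function $B\to\R$ equal to $1$ on $A_j$ and to $0$ on $A\setminus A_j$, and let
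$\theta_j:X\to\R/\Z$ be its reduction modulo $1$. As $B$ is a ball, the $\gamma_j$
form a basis of $H_1(B,A)$, and the $\theta_j$ represent the dual basis of
$H^1(B,A)$. The $j$-th diagonal entry of $\bar F_n^*$ in this basis is the degree
of the loop $\theta_j\circ F_n\circ\gamma_j$. This degree is
\[
g_n(\gamma_j(1))-g_n(\gamma_j(0)),
\]
where $g_n$ is the lift associated with $\theta=\theta_j$. By Proposition 5 it is
bounded independently of $n$.

So $t_1(n)$ is bounded, and the same argument applied to $f^{-1}$ bounds
$t'_1(n)$. By \eqref{index} the sequence $(i(f^n,p))_{n\geq1}$ is bounded, and by
Proposition 1 it is periodic. \hfill$\square$

\bigskip

{\bf Remark 1.} The dimension enters only through formula \eqref{index}. In $\R^m$
the same proof bounds the traces in degrees $0$, $1$, $m-1$ and $m$. For $m=4$ this
leaves out degree $2$, and the indices can indeed be unbounded
\cite[Remark 6]{LRS}.

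\bigskip

\centerline{{\bf 3. Proof of Theorem 2.}}

\bigskip

For a general $S$ the manifold $B$ need not be a ball, and we replace
Proposition 5 by Manning's inequality \cite{M}, as in \cite{LRS}. For completeness
we prove it, by a variant of Manning's argument that again uses the connectedness
of an interval. (See \cite{HNRS} for versions on more general spaces.)

Let $F$ be a continuous self-map of a compact metric space $(Y,d)$. Let
$R_k(\delta)$ be the least cardinality of a cover of $Y$ by sets of diameter at
most $\delta$ for the metric $\max_{0\leq j\leq k}d(F^j(x),F^j(y))$. The
topological entropy is
\[
\htop(F)=\sup_{\delta>0}\ \limsup_{k\to\infty}\frac1k\log R_k(\delta).
\]
We use three standard facts \cite[Chapters 7 and 8]{W}: $\htop(F^n)=n\,\htop(F)$
for $n\geq1$; a homeomorphism and its inverse have the same entropy; and $F$ has
the same entropy as its restriction to the nonwandering set.

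\begin{Prop}[Manning]
If $Y$ is a finite CW-complex, the spectral radius of $F^*$ on $H^1(Y)$ is at most
$e^{\htop(F)}$.
\end{Prop}

\begin{proof}
Identify $H^1(Y;\Z)$ with the group of homotopy classes of maps $Y\to\R/\Z$, and
let $\Theta:Y\to\R^r/\Z^r$ be a map whose coordinates form a basis of this group.
Then
\[
\Theta\circ F=Q\,\Theta+\psi \pmod{\Z^r},
\]
where $Q$ is an integer matrix with the same eigenvalues as $F^*$, and
$\psi:Y\to\R^r$ is continuous. Give $\R^r$ the maximum norm and put
$\eta=1/(\|Q\|+2)$. Choose $\delta>0$ such that $d(x,y)\leq\delta$ implies
${\rm dist}(\Theta(x),\Theta(y))<\eta$ and $|\psi(x)-\psi(y)|<\eta$.

Let $\gamma:[0,1]\to Y$ be a loop, let $G_0:[0,1]\to\R^r$ be a lift of
$\Theta\circ\gamma$, and let $v=G_0(1)-G_0(0)$. Define
$G_{j+1}=Q\,G_j+\psi\circ F^j\circ\gamma$. Then $G_j$ lifts
$\Theta\circ F^j\circ\gamma$, and $G_j(1)-G_j(0)=Q^jv$. Cut $[0,1]$ into $q$
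intervals on each of which $G_0$ varies by less than $\eta$.

Suppose that $s$ and $t$ lie in one of these intervals and that
$d(F^j(\gamma(s)),F^j(\gamma(t)))\leq\delta$ for $0\leq j\leq k$. We claim that
$|G_j(s)-G_j(t)|<\eta$ for $0\leq j\leq k$. This holds for $j=0$. If it holds for
some $j<k$, the vector $G_{j+1}(s)-G_{j+1}(t)$ has norm less than
$(\|Q\|+1)\eta=1-\eta$. It is also at distance less than $\eta$ from a point of
$\Z^r$, and this point can only be $0$. The claim follows.

Consequently $G_k([0,1])$ is covered by $qR_k(\delta)$ sets of diameter at most
$\eta$. Each of its coordinate projections is an interval, so
$|Q^kv|\leq q\eta R_k(\delta)$. As $\gamma$ varies, the vectors $v$ span $\R^r$.
Hence $\|Q^k\|=O(R_k(\delta))$, which gives the result.
\end{proof}

We return to the setting of Subsections 2.1 and 2.2. Put $h=\htop(f|_S)$ and fix
$n\geq n_0$. If $x\neq*$ is nonwandering for $\bar F_n$, there are $x_j\to x$ and
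$k_j\to\infty$ such that $\bar F_n^{k_j}(x_j)\to x$. For large $j$ these pieces of
orbits avoid the fixed point $*$, so they come from segments of length $nk_j$.
Hence $x\in\Lambda^+\cap\Lambda^-=S$. Since $\bar F_n=f^n$ on $S$, it follows that
$\htop(\bar F_n)=nh$. Likewise $\htop(\bar F'_n)=nh$. By Proposition 6,
\[
|t_1(n)|\leq e^{nh}\dim H^1(B,A),\qquad |t'_1(n)|\leq e^{nh}\dim H^1(B,A').
\]
Together with \eqref{index} and (P), this gives
\begin{equation}\label{bound}
|i(f^n,S)|\leq e^{nh}\sum_{k=0}^3\dim H^k(B,A)\qquad\text{for } n\geq n_0 .
\end{equation}
If $h=0$ the indices are bounded, and Proposition 1 shows that they form a
periodic sequence. \hfill$\square$

\bigskip

For a fixed point, \eqref{bound} gives a bound that can be read on a small sphere.

\begin{Cor}
In the situation of Theorem 1, let $B$, $A$ and $A'$ be as in Subsection 2.1, and
suppose that $A\cap A'$ consists of $\ell\geq1$ circles. Then
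$|i(f^n,p)|\leq\ell-1$ for every $n\geq1$.
\end{Cor}

\begin{proof}
Both $A$ and $A'$ are nonempty, and together they have $\ell+1$ components. By (P),
the sum in \eqref{bound} equals $\dim H^1(B,A)+\dim H^1(B,A')=\ell-1$. This proves
the inequality for $n\geq n_0$, and periodicity extends it to all $n$.
\end{proof}

{\bf Remark 2.} For the linear saddle $(x_1,x_2,x_3)\mapsto(x_1/2,x_2/2,2x_3)$ one
may take for $A$ two polar caps. Then $\ell=2$ and $i(f^n,0)=-1$, so the bound is
attained.

\end{document}
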